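\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\EA}{{\mathbf E}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\TM}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Undecidability of recurrence and directional transience
for multidimensional random walks and branching random walks
in finitely dependent environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly elliptic random environments on $\Z^d$ that are
obtained from i.i.d.\ labels by a local rule. For branching random walks in
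i.i.d.\ environment, recurrence is settled by an explicit criterion. We prove
that, when finite range dependence is allowed, no algorithm decides recurrence
in any dimension $d\geq2$. For $d\geq3$ this holds with one fixed
nearest-neighbor step law and three fixed offspring laws. The classification
of walks without branching is undecidable as well. For nearest-neighbor walks
in $d\geq3$, one cannot decide whether the walk is transient along a given
axis. For walks with bounded jumps in the plane, one cannot distinguish
recurrent walks from walks with positive averaged speed.
\\[.3cm]{\bf Keywords:} recurrence, directional transience, finite range
dependence, halting problem, cellular automata
\\[.3cm]{\bf AMS subject classifications:} Primary 60K37; secondary 60J80, 03D35
\end{abstract}

\section{Introduction and results}

Attach to each site of $\Z^d$ a randomly chosen law of reproduction and
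displacement, and freeze these laws. A particle is then released at the origin.
At each step, every particle is replaced by one or more children placed nearby,
according to the law of the site it occupies. If there is always exactly one
child, this is a random walk in random environment. The first question about
such a system is whether it returns to the origin infinitely often and, if not,
where it goes. One would like to read the answer from the law of the
environment, as Solomon's criterion \cite{Sol} does in dimension one.

With branching and an i.i.d.\ environment this can be done in every dimension.
Comets and Popov \cite{CP1} showed that the answer depends only on the support
of the law, and M\"uller \cite{Mul} completed their conditions to an explicit
criterion. In \cite{CP2}, Comets and Popov moved to finitely dependent
environments. They constructed a local growth exponent $\beta$ and proved that
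recurrence is equivalent to $\beta(0)>0$. Their explicit criterion, however,
covers only the i.i.d.\ case. They also pointed out that no such criterion is
known for multidimensional walks without branching.

Much has since been learned about those walks. Ballisticity can be certified on
a finite box \cite{Szn,BDR}. Recent preprints establish the directional
zero--one law for finitely dependent environments \cite{OA1}, and show in the
i.i.d.\ case that directional transience implies ballisticity \cite{OA2} and
the finite-box conditions \cite{RRSW}. These results do not say which
alternative holds for a given law, since a search for a successful box need
not end.

We show that, for finitely dependent environments, the missing criteria do not
exist: both classification problems, with and without branching, are
algorithmically undecidable.

Encoding a computation by local constraints goes back to the domino problem
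\cite{Ber}, and such encodings were used for a spectral question in
\cite{CPW}. Gamarnik \cite{Gam} proved that stability is undecidable for
homogeneous walks in an orthant, with the dimension as part of the input and
deterministic transitions allowed. Undecidability is also known for the growth
of matrix products \cite{BT} and for probabilistic automata, even with positive
matrices \cite{Rote}. In our setting the dimension is fixed and the particle
has no internal state. Ellipticity lets it leave or enter any prescribed
circuit at any step, and a random labelling violates the constraints of a
computation at a positive density of sites. The work consists in showing that
these disturbances never change the answer.

Our results do not settle the i.i.d.\ problems for walks without branching, in
particular the conjectured transience in $d\geq3$ (see \cite{Kal}). They show
that an effective classification of i.i.d.\ laws, if there is one, cannot
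extend to finite range dependence.

\medskip
{\bf The model.}
Let $e_1,\dots,e_d$ be the coordinate vectors. Distances are taken in the
supremum norm unless stated otherwise.

\begin{df}
A local rule of radius $\rho$ consists of a finite alphabet $\Gamma$ and a map
$\Psi$ from $\Gamma^{[-\rho,\rho]^d}$ to a finite set of site laws. It defines
the environment $\omega_x=\Psi(U_{x+y},\,|y|\leq\rho)$, where the labels $U_x$,
$x\in\Z^d$, are independent and uniform on $\Gamma$.
\end{df}

Such an environment is stationary, ergodic and finitely dependent. We write
$\IE$ for the expectation over the labels, and $\EA$ for the expectation over
both the labels and the particles.

For a walk $(X_n)$ without branching, $\omega_x$ is the law of the step from
$x$. We always assume that the steps $\pm e_i$ have positive probability. Since
there are finitely many site laws, the environment is then uniformly elliptic.

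A branching random walk will be specified by its mean matrix $M(x,y)$, the
expected number of children that a particle at $x$ sends to $y$. We take $M$ of
finite range, with $M(x,y)>0$ when $y=x$ or $y=x\pm e_i$, and with
$r(x):=\sum_yM(x,y)>1$. A particle at $x$ has $\lfloor r(x)\rfloor$ or
$\lceil r(x)\rceil$ children, with mean $r(x)$, and they jump independently
according to $M(x,\cdot)/r(x)$. All five standing conditions of \cite{CP2} then
hold. The process is \emph{recurrent} if a.s.\ it visits the origin infinitely
often, and \emph{transient} otherwise. We use the following part of
\cite[Theorems 1.5 and 1.6]{CP2}.

\begin{prop}\label{p_CP}
The limit $\beta(0)=\lim_n n^{-1}\ln M^n(0,0)$ exists a.s.\ and is constant.
The branching random walk is recurrent if and only if $\beta(0)>0$.
\end{prop}

\smallskip\noindent
{\bf Statement of the results.}
Turing machines are always started on a blank tape. We begin with the branching
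model.

\begin{theo}\label{t_brw}
Let $d\geq2$. From a Turing machine $\TM$ one can compute a local rule, with
rational site laws, whose branching random walk is recurrent if and only if
$\TM$ halts.

For $d\geq3$ the rule can be taken of radius one, with a single step law on
$\{0,\pm e_1,\dots,\pm e_d\}$ and three offspring laws. These laws depend only
on~$d$.
\end{theo}

Next we consider the classical nearest-neighbor walk. A two-dimensional
cellular automaton is a map $F:A^{\Z^2}\to A^{\Z^2}$, with $A$ finite, that
commutes with translations and is given by a finite table. Kari \cite{Kari}
proved that no algorithm decides whether such a map is surjective.

\begin{theo}\label{t_nn}
Let $d\geq3$. There exist a positive probability vector $p$ and signed vectors
$\xi^0,\xi^1$ on $\{\pm e_1,\dots,\pm e_d\}$, a number $\eps_0>0$ and a
countable set $\mathcal N$ with the following property. From a two-dimensional
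cellular automaton $F$ one can compute a local rule, not depending on $\eps$,
that assigns to each site one of the four step laws $p\pm\eps\xi^0$,
$p\pm\eps\xi^1$. For every $\eps\in(0,\eps_0)\setminus\mathcal N$, the ratio
$X_n/n$ converges a.s.\ to a deterministic $v$, and:
\begin{itemize}
\item[(i)] if $F$ is surjective, then the environment is i.i.d.,
$v\cdot e_1=0$, and a.s.\ $X_n\cdot e_1$ is unbounded above and below;
\item[(ii)] if $F$ is not surjective, then $v\cdot e_1\neq0$.
\end{itemize}
In particular, for each such $\eps$, no algorithm decides whether the walk is
transient in one of the directions $\pm e_1$.
\end{theo}

The walks in Theorem \ref{t_nn} all drift in the direction $e_d$. With bounded
jumps we can remove this drift, use rational probabilities and include the
plane.

\begin{theo}\label{t_bdd}
Let $d\geq2$. From a Turing machine $\TM$ one can compute a local rule, with
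rational step laws of finite support, such that:
\begin{itemize}
\item[(i)] if $\TM$ does not halt, then a.s.\ $X_n/n\to0$ and the walk is not
transient in any direction; if moreover $d=2$, the walk is a.s.\ recurrent;
\item[(ii)] if $\TM$ halts, then a.s.\ $X_n\cdot e_1\geq n^{1-o(1)}$, and
$\liminf_n n^{-1}\EA[X_n\cdot e_1]>0$.
\end{itemize}
\end{theo}

\begin{rem}{\rm
For an i.i.d.\ environment with finitely many rational site laws, the criterion
of \cite{CP1,Mul} asks for a point $z\in(0,\infty)^d$ such that
$\sum_yM(0,y)z_1^{y_1}\cdots z_d^{y_d}\leq1$ for each of these laws. This is
decidable, by Tarski's theorem. So Theorem \ref{t_brw} separates independence
from finite dependence. For a general local rule, recurrence holds exactly when
$M^n(0,0)>1$ for some $n$ and some labelling. Theorem \ref{t_brw} implies that
the least such $n$ has no computable bound in terms of the rule.}
\end{rem}

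\begin{rem}{\rm
Apply Theorems \ref{t_brw} and \ref{t_bdd} to a machine that searches for a
contradiction in ZFC. If ZFC is consistent, one obtains a specific transient
branching random walk whose transience is not provable in ZFC, and a specific
recurrent planar walk whose recurrence is not provable in ZFC.}
\end{rem}

\section{Proofs}

Section \ref{s_prel} collects two preliminaries. In Section \ref{s_brw} we
prove Theorem \ref{t_brw} for $d\geq3$, by an energy inequality in which errors
pay for unfinished computations. In Section \ref{s_nn} we prove Theorem
\ref{t_nn}, by showing that the first nonzero Taylor coefficient of the
velocity is a positive combination of squares. In Section \ref{s_twins} we
construct kernels in which the effect of the noise cancels exactly. They are
used in Section \ref{s_bdd} for Theorem \ref{t_bdd}, and in Section
\ref{s_brw2} for the planar case of Theorem \ref{t_brw}. The letters $c$ and
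$C$ denote positive constants that may change from line to line.

\subsection{Seeds and Turing machines}\label{s_prel}

The first lemma is a form of the method of seeds of \cite{CP1}.

\begin{lmm}\label{l_seed}
Suppose that $M(x,y)=M_0(x,y)\,\theta^{(y-x)\cdot e_1}$ for some $\theta>0$.
\begin{itemize}
\item[(a)] If for some labelling the restriction of $M_0$ to some finite box
has spectral radius larger than $1$, then the process is recurrent.
\item[(b)] If $M_0^n(0,0)\leq1$ for all $n$ and all labellings, then the
process is transient.
\end{itemize}
\end{lmm}

\noindent{\it Proof: }
We have $M^n(z,z)=M_0^n(z,z)$, so (b) follows from Proposition \ref{p_CP}. The
restriction in (a) depends on finitely many labels, so a.s.\ a translate of it
occurs. It is irreducible and aperiodic. Hence $M^n(z,z)$ grows exponentially
for some $z$, and by ellipticity so does $M^n(0,0)$.
\qed

We normalize $\TM$ as follows. The tape has cells $0,1,2,\dots$. The head
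starts at cell $0$ and never tries to move left from it. Before halting, the
head returns to cell $0$, and it then stays there forever in the halting state.
The \emph{symbol} of a cell records its letter and, if the head is there, the
state of the head. A symbol is \emph{final} if it carries the halting state.
The symbol of a cell at the next time is a function $\Phi$ of the current
symbols of its left neighbor, itself and its right neighbor. The missing left
neighbor of cell $0$ is read as blank.

\subsection{Proof of Theorem \ref{t_brw} for $d\geq3$}\label{s_brw}

The label of a site $y$ consists of $d$ wall bits $w_1(y),\dots,w_d(y)$, a
diagonal bit $D(y)$ and a symbol $\tau(y)$. Call $y$ a \emph{corner} if all its
wall bits equal $1$. Put $\one=(1,\dots,1)$. The site $y$ is \emph{correct} if
the following five rules hold, and it is an \emph{error} otherwise.
\begin{itemize}
\item[R1.] $w_i(y+e_j)=w_i(y)$ for all $i\neq j$.
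\item[R2.] If $y$ is a corner, then $D(y)=1$. If $D(y)=1$, then
$D(y+\one)=1$ and $w_1(y)=\dots=w_d(y)$.
\item[R3.] If $w_2(y)=1$, then $\tau(y)$ is the initial symbol of cell $0$ when
$w_1(y)=1$, and is blank when $w_1(y)=0$.
\item[R4.] If $w_2(y+e_2)=0$, then
$\tau(y+e_2)=\Phi(\tau^-,\tau(y),\tau(y+e_1))$. Here $\tau^-$ is blank when
$w_1(y)=1$, and $\tau^-=\tau(y-e_1)$ when $w_1(y)=0$.
\item[R5.] If $w_2(y+e_2)=1$ and $w_1(y)=1$, then $\tau(y)$ is final.
\end{itemize}
These rules involve only the labels within distance one of $y$.

For a correct corner $x$, let $Q_x$ be the largest cube $x+[0,m]^d$ that
consists of correct sites. We allow $m=\infty$.

\begin{lmm}\label{l_cubes}
If $\TM$ halts, there is a periodic labelling with corners and without errors.
If $\TM$ does not halt, then in every labelling the cubes $Q_x$ are pairwise
disjoint.
\end{lmm}

\noindent{\it Proof: }
Suppose that $\TM$ halts, and take $n$ larger than the halting time plus two.
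Let $w_i(y)=1$ exactly when $n$ divides $y_i$. Let $D(y)=1$ exactly when all
coordinates of $y$ are congruent modulo $n$. Let $\tau(y)$ be the symbol of
cell $y_1\bmod n$ at time $y_2\bmod n$. Then all the rules hold. For R4 at cell
$n-1$, recall that the head never moves left from cell $0$.

Suppose now that $\TM$ does not halt, and let $Q_x=x+[0,m]^d$. By R1, within
$Q_x$ the bit $w_i(x+z)$ depends only on $z_i$. We claim that it vanishes for
$1\leq z_i\leq m$. If not, let $n\geq1$ be the smallest offset at which some
wall bit equals $1$. By R2 we have $D(x+n\one)=1$, so all wall bits equal $1$
at offset $n$. By R3, R4 and induction on $z_2$, the symbol
$\tau(x+z_1e_1+z_2e_2)$ is the true symbol of cell $z_1$ at time $z_2$ whenever
$z_1,z_2\geq0$ and $z_1+z_2\leq n-1$. Rule R5 at $x+(n-1)e_2$ now says that
$\TM$ halts, a contradiction.

Thus, starting from any $y\in Q_x$ and moving in the direction $-e_i$, one
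first finds $w_i=1$ when the $i$th coordinate equals $x_i$. So $y$ determines
$x$.
\qed

Let $K(0)=1/2$ and $K(\pm e_i)=1/(4d)$, and write $K$ also for the
corresponding convolution operator. For finitely supported $\varphi$ put
\[
\EE(\varphi)=\langle\varphi,(1-K)\varphi\rangle
=\frac1{4d}\sum_{\{x,y\}\text{ edge}}(\varphi(x)-\varphi(y))^2 .
\]
Let $\EE_Q$ be the same sum restricted to the edges inside $Q$.

\begin{lmm}\label{l_hardy}
There is $C_d$, depending only on $d\geq3$, such that if $\TM$ does not halt,
then for every labelling and every finitely supported $\varphi$,
\[
\sum_{x\text{ correct corner}}\varphi(x)^2
\leq C_d\Big(\EE(\varphi)+\sum_{y\text{ error}}\varphi(y)^2\Big).
\]
\end{lmm}

\noindent{\it Proof: }
For any finite cube $Q$ and any $x,y\in Q$,
\begin{equation}\label{resist}
(\varphi(x)-\varphi(y))^2\leq C\,\EE_Q(\varphi),
\end{equation}
with $C$ depending only on $d$. Indeed, join $\{x\}$ to $Q$ by nested subcubes
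whose sides are of order $2^j$. By the Poincar\'e inequality, the averages of
$\varphi$ over consecutive subcubes differ by at most
$C2^{(2-d)j/2}\EE_Q(\varphi)^{1/2}$. This is summable in $j$ because $d\geq3$.
The same applies to $y$.

If $Q_x=x+[0,m]^d$ is finite, then $Q_x^+:=x+[0,m+1]^d$ contains an error
$y_x$. By (\ref{resist}),
\[
\varphi(x)^2\leq C\,\EE_{Q_x^+}(\varphi)+2\varphi(y_x)^2 .
\]
If $m=\infty$, put $Q_x^+=Q_x$. The same bound holds without the last term, as
we see by taking $y$ outside the support of $\varphi$ in (\ref{resist}). If
$y\in Q_x^+$, then $y-z\in Q_x$ for some $z\in\{0,1\}^d$. So, by Lemma
\ref{l_cubes}, each site lies in at most $2^d$ of the sets $Q_x^+$. Summing
over $x$ proves the lemma.
\qed

Fix a rational $b$ with $0<b\leq\min(1/2,1/C_d)$. Let $V=1$ at errors, $V=-b$
at correct corners, and $V=0$ elsewhere. Define
\[
M_0(x,y)=\frac{K(y-x)}{1+V(x)},\qquad
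M(x,y)=M_0(x,y)\,(8d)^{(y-x)\cdot e_1}.
\]
Since $\sum_zK(z)(8d)^{z\cdot e_1}>2$, the row sums of $M$ exceed $1$. They
take three values, and the step law is the same at all sites.

The operator $M_0$ is self-adjoint and nonnegative on $\ell^2(\Z^d,1+V)$. Its
Rayleigh quotient is
\[
\frac{\langle\varphi,K\varphi\rangle}{\sum(1+V)\varphi^2}
=1-\frac{\EE(\varphi)+\sum V\varphi^2}{\sum(1+V)\varphi^2}.
\]
If $\TM$ does not halt, Lemma \ref{l_hardy} shows that this is at most $1$.
Hence $M_0^n(0,0)\leq1$, and the process is transient by Lemma
\ref{l_seed}(b).

If $\TM$ halts, take the periodic labelling of Lemma \ref{l_cubes} and
$\varphi(x)=(1-|x|/N)^+$. Then $\EE(\varphi)=O(N^{d-2})$, while
$\sum V\varphi^2\leq-cN^d$. For large $N$ the quotient exceeds $1$, and the
process is recurrent by Lemma \ref{l_seed}(a).
\qed

\subsection{Proof of Theorem \ref{t_nn}}\label{s_nn}

Put $\alpha=1/(4(d-1))$, $p_-=\alpha^2/8$ and $p_+=1/2-p_-$. Define
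\[
p(\pm e_i)=\alpha\ \ (i<d),\qquad p(\pm e_d)=p_\pm,
\]
\[
\xi^0=\delta_{e_1}+\delta_{-e_1}-2\delta_{e_d},\qquad
\xi^1=\delta_{e_1}-\delta_{-e_1}.
\]
Let $G=\sum_{t\geq0}p^{*t}$, which is finite because $p$ has a drift. Let
$\bar\xi=(\xi^0+\xi^1)/2=\delta_{e_1}-\delta_{e_d}$.

\begin{lmm}\label{l_g}
The function $g(y):=(\bar\xi*G)(y)=G(y-e_1)-G(y-e_d)$ is positive whenever
$y_d=0$.
\end{lmm}

\noindent{\it Proof: }
Considering the first step gives $G(y-e_1)\geq\alpha G(y)$. The function $G$ is
also the Green function of the continuous-time walk, whose coordinates are
independent. At time $t$, the probabilities that the last coordinate equals
$-1$ and $0$ have ratio
\[
\sqrt{p_-/p_+}\;\frac{I_1(2t\sqrt{p_+p_-})}{I_0(2t\sqrt{p_+p_-})}
\leq\sqrt{p_-/p_+}<\alpha,
\]
where $I_1\leq I_0$ are the modified Bessel functions. Hence
$G(y-e_d)<\alpha G(y)$.
\qed

\noindent{\bf Step 1: the environment.}
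Replacing $F$ by its product with the identity on $\{0,1\}^{\Z^2}$, we may
assume that $|A|$ is even. Call a map $m:A\to\{-1,1\}$ \emph{balanced} if it
has sum zero. The label of $x$ is $(U_x,U'_x,m_x,j_x)$. Its components are
independent and uniform, with $U_x,U'_x\in A$, $m_x$ balanced and
$j_x\in\{0,1\}$. Apply $F$ separately in each plane parallel to $e_1$ and
$e_2$, and set
\[
s_x=m_x(F(U)_x)\,m_x(F(U')_x),\qquad \omega_x=p+\eps s_x\xi^{j_x}.
\]
Different planes are independent, and so are the layers $\{x_d=h\}$. For finite
$S\subset\Z^d$, conditioning on $m=(m_x)$ gives
\begin{equation}\label{square}
\hat s(S):=\IE\prod_{x\in S}s_x
=\IE\Big[\Big(\IE\Big[\prod_{x\in S}m_x(F(U)_x)\Bigm| m\Big]\Big)^2\Big]\geq0 .
\end{equation}

A surjective cellular automaton preserves the uniform product measure
\cite{MK}. In that case $\hat s(S)=0$ for all $S\neq\emptyset$, so the $s_x$
are independent uniform signs.

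If $F$ is not surjective, its image is a proper closed set, so $F(U)$ is not
uniformly distributed. The balanced maps span the functions on $A$ with sum
zero. Therefore some product of balanced maps, over a nonempty finite set of
sites, has nonzero mean under the law of $F(U)$. By (\ref{square}),
$\hat s(S)>0$ for some $S\neq\emptyset$.

\medskip\noindent{\bf Step 2: analyticity.}
The quantities $u_t(\eps)=\EA[(X_{t+1}-X_t)\cdot e_1]$ are polynomials in
$\eps$. We claim that there are $\eps_0$ and $C$, depending only on $d$, such
that
\begin{equation}\label{ut}
|u_t(\eps)|\leq C\qquad\text{for all $t$ and all complex $|\eps|<\eps_0$.}
\end{equation}
We use the regeneration structure of \cite{SZ}, written for complex weights.

For a path $\gamma=(\gamma_0,\dots,\gamma_n)$ let
$W_\eps(\gamma)=\IE\prod_{i<n}\omega_{\gamma_i}(\gamma_{i+1}-\gamma_i)$. Then
\begin{equation}\label{W}
|W_\eps(\gamma)-W_0(\gamma)|\leq\big((1+C|\eps|)^n-1\big)W_0(\gamma).
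\end{equation}
Let $h_i=\gamma_i\cdot e_d$ be the height. Call $i\in\{1,\dots,n\}$ a
\emph{cut} if $h_l<h_i$ for all $l<i$ and $h_l\geq h_i$ for all
$i\leq l\leq n$. Since the layers are independent, $W_\eps$ factorizes at cuts.
Under $W_0$ the height is a lazy biased random walk, whose first regeneration
time has an exponential tail. So the paths of length $n$ from $0$ with no cut
in $\{1,\dots,n-1\}$ have total $W_0$-weight at most $Ce^{-cn}$.

Split a path at all its cuts. Apart from the paths with no cut, this gives:
\begin{itemize}
\item a first piece, whose only cut is its end;
\item a sequence of middle pieces, which have the same property and never go
below their initial height;
\item a last piece, possibly of length zero, which has no cut and never goes
below its initial height.
\end{itemize}
Let $a_\eps(z)$, $\phi_\eps(z)$, $b_\eps(z)$ and $b'_\eps(z)$ be the generating
functions, by length, of the first pieces, the middle pieces, the last pieces
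and the paths with no cut. In the last two we insert, inside the expectation,
the mean $e_1$-step at the endpoint. Then
\begin{equation}\label{renewal}
\sum_tu_t(\eps)z^t=b'_\eps(z)+\frac{a_\eps(z)b_\eps(z)}{1-\phi_\eps(z)}.
\end{equation}
By (\ref{W}), for small $|\eps|$ these four functions are analytic in
$(\eps,z)$ and bounded for $|z|\leq1+c$. Moreover $\phi_\eps\to\phi_0$ on this
disc as $\eps\to0$. All of this is uniform in $F$.

For small real $\eps$, the height has a uniformly positive drift. So the
probability of reaching height $h$ before height $-1$ lies in $[c,1]$ for every
$h\geq1$. This probability is the total weight of the sequences of middle
pieces that gain height $h$. Such a renewal sequence tends to zero if
$\phi_\eps(1)<1$, and is unbounded if $\phi_\eps(1)>1$. Hence $\phi_\eps(1)=1$,
and by analytic continuation this also holds for small complex $\eps$.

The function $(1-\phi_0(z))/(1-z)$ has no zero in the closed unit disc, since
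$\phi_0$ is a probability generating function with a positive coefficient of
$z$. It follows that $(1-\phi_\eps(z))/(1-z)$ is bounded away from zero on a
fixed disc of radius larger than $1$, for all small $|\eps|$. By
(\ref{renewal}), $(1-z)\sum_tu_tz^t$ is analytic and bounded on that disc. Its
Taylor coefficients are thus absolutely summable, with a uniform bound. This
proves (\ref{ut}).

For real $|\eps|<\eps_0$, the cuts of the infinite trajectory are regeneration
times. The pieces between them are i.i.d., with law $W_\eps$ on middle pieces,
and their lengths have exponential tails. Thus $X_n/n\to v(\eps)$ a.s., and
$n^{-1}\sum_{t<n}u_t(\eps)\to v(\eps)\cdot e_1$. By (\ref{ut}) and Vitali's
theorem, $v(\eps)\cdot e_1$ extends analytically to $|\eps|<\eps_0$. Its Taylor
coefficients are the limits of those of $n^{-1}\sum_{t<n}u_t$.

\medskip\noindent{\bf Step 3: the surjective case.}
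Here the environment is i.i.d. The reflection $x_1\mapsto-x_1$ fixes $p$ and
$\xi^0$ and changes the sign of $\xi^1$, so it preserves the law of the
environment. Hence $u_t\equiv0$ and $v\cdot e_1=0$. At the regeneration times,
$X\cdot e_1$ performs a nondegenerate symmetric random walk, which oscillates.
This proves (i).

\medskip\noindent{\bf Step 4: the non-surjective case.}
Let $k$ be the smallest size of a nonempty set $S$ with $\hat s(S)>0$. The
function $\hat s$ factorizes over independent parts. So each such set of size
$k$ lies in one plane and has diameter bounded in terms of $k$ and $F$. Up to
translation there are finitely many of them.

Expand $\sum_{t<n}u_t$ in powers of $\eps$, as in the low-disorder expansions
of \cite{Sab}. A term of order $l$ is obtained by choosing times
$0\leq t_1<\dots<t_l<n$ and sites $x_1,\dots,x_l$ at which $p$ is replaced by
$\eps s_{x_i}\xi^{j_{x_i}}$. The last of these factors supplies the
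$e_1$-displacement, because $p$ has no drift along $e_1$. The signs enter only
through $\IE\prod_is_{x_i}$.

For $l\leq k$, this expectation is the same as for independent signs, unless
$l=k$ and the $x_i$ are distinct. With independent signs the whole polynomial
vanishes, by Step 3. So the coefficients of order less than $k$ are zero, and
only distinct sites contribute at order $k$.

For distinct sites, averaging over the $j_{x_i}$ replaces each perturbation by
$\bar\xi$, whose $e_1$-displacement is $1$. Sum over the position of $x_1$,
keeping the differences $x_i-x_1$ fixed. The coefficient of $\eps^k$ becomes
\[
\sum_{\substack{x_1=0,\,x_2,\dots,x_k\\ \text{distinct}}}
\hat s(\{x_1,\dots,x_k\})\sum_{0\leq t_1<\dots<t_k<n}\ \prod_{i=1}^{k-1}
\big(\bar\xi*p^{*(t_{i+1}-t_i-1)}\big)(x_{i+1}-x_i).
\]
Divide by $n$. The outer sum has finitely many nonzero terms and $G$ is finite,
so dominated convergence gives the limit
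\[
\sum_{\substack{x_1=0,\,x_2,\dots,x_k\\ \text{distinct}}}
\hat s(\{x_1,\dots,x_k\})\prod_{i=1}^{k-1}g(x_{i+1}-x_i).
\]
This is positive, by (\ref{square}) and Lemma \ref{l_g}.

Thus the analytic function $v(\eps)\cdot e_1$ is not identically zero, and it
has countably many zeros in $(0,\eps_0)$. Let $\mathcal N$ be the union of
these sets of zeros over the countably many non-surjective $F$. This proves
(ii).
\qed

\subsection{Twin sites}\label{s_twins}

We use a deterministic finite automaton that moves on a partially labelled copy
of $\Z^2$. At each step it reads the label of its site, and then accepts,
rejects, or moves to a neighboring site in a new state. It rejects at an
unlabelled site. The next lemma is the classical construction for such automata
(compare \cite{BH}).

\begin{lmm}\label{l_aut}
From $\TM$ one can compute an automaton that accepts on some labelling if and
only if $\TM$ halts.
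\end{lmm}

\noindent{\it Proof: }
The labels are the symbols of $\TM$ and a frame symbol $\#$. The automaton
first checks that its row shows an initial segment of the initial tape,
enclosed between two symbols $\#$. Having certified a row, it passes along it
and checks that the row above is obtained by applying $\Phi$, with $\#$ read as
blank. It also checks that there is a $\#$ above each of the two frame symbols.
It rejects if a check fails or if the head of $\TM$ is in the last cell.
Otherwise it returns to the left end and moves up one row. It accepts when a
certified row contains a final symbol. The certified rows are true
configurations of $\TM$, and a halting computation written in a wide enough
frame is accepted.
\qed

Number the states $1,\dots,q$, with $1$ the initial state. Let
\[
B=\{\pm e_i\}\cup\{\pm e_i\pm e_j:\ i<j\},
\]
and fix $L$ with $\lfloor L/4\rfloor>|B|(q+1)$. Give each site of $\Z^d$ a
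uniform label from the alphabet of the automaton, enlarged by an empty label.
Call $x$ a \emph{center} if its label is nonempty and all other labels at
distance less than $L$ are empty. The automaton runs on centers, with moves
$\pm Le_1$ and $\pm Le_2$, and it rejects if a move does not lead to a center.
Every finite accepted labelling is realized with positive probability.

To a center $x$ and a state $\sigma$ we attach the pair of \emph{twins}
\[
z^+(x,\sigma)=x+\sigma e_2,\qquad z^-(x,\sigma)=x+\sigma e_2+e_1 .
\]
The sites $x$ and $x+e_1$ are not twins. Put $\bar y=z^+(x,\sigma)$ if
$y=z^-(x,\sigma)$, and $\bar y=y$ for all other sites.

\begin{lmm}\label{l_P0}
One can compute a rational $\eps\in(0,1/4]$ and a local rule giving a rational
stochastic kernel $P_0$ of finite range such that:
\begin{itemize}
\item[(a)] two twins have equal rows and equal columns in $P_0$;
\item[(b)] $P_0(y,y')\geq2\eps$ whenever $|y'-\bar y|\leq2L$;
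\item[(c)] under $P_0(y,\cdot)$, the vector $\bar y'-\bar y$ has mean zero, and
its covariance is a multiple of the identity, bounded away from zero.
\end{itemize}
\end{lmm}

\noindent{\it Proof: }
Let $\nu$ be the uniform law on the ball of radius $2L$ around $\bar y$,
modified by averaging its masses over each pair of twins.

The ball of radius $L/4$ around $\bar y$ meets the twins of at most one center.
Each ray from $\bar y$ meets these twins in at most $q+1$ points. So there is
$j$ with $1\leq j\leq L/4$ such that $\bar y+jB$ contains no twin; take the
smallest one. The monomials of degree at most two are linearly independent on
$jB$. We can therefore compute a rational signed measure $\lambda$ on
$\bar y+jB$ whose moments of order $0$, $1$ and $2$ equal those of the image of
$\nu$ under $y'\mapsto\bar y'$. Set
\[
P_0(y,\cdot)={\rm Unif}(\bar y+jB)+\eta(\nu-\lambda).
\]
There are finitely many local situations. So we can compute a rational
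$\eta>0$ for which ${\rm Unif}(\bar y+jB)-\eta\lambda\geq0$ in all of them.
Then (a) is clear, and (b) holds for a computable $\eps$. The moments in (c)
are those of the uniform law on $jB$.
\qed

For each center $x$ let $\kappa_x$ be a signed measure, equal to
$\delta_{x+e_1}-\delta_x$ in Section \ref{s_bdd} and to $\delta_x$ in Section
\ref{s_brw2}. Define a signed kernel $J$ by the following rows, all other rows
being zero:
\begin{align*}
J(x,\cdot)&=\delta_{z^+(x,1)}-\delta_{z^-(x,1)}
&&\text{if $x$ is a center},\\
J(z^\pm(x,\sigma),\cdot)&=\pm\big(\delta_{z^+(x',\sigma')}-\delta_{z^-(x',\sigma')}\big)
&&\text{if $(x,\sigma)$ moves to $(x',\sigma')$},\\
J(z^\pm(x,\sigma),\cdot)&=\pm\kappa_x
&&\text{if $(x,\sigma)$ accepts}.
\end{align*}
In the second line $x'$ is required to be a center. Put $P=P_0+\eps J$. By (b),
$P$ is nonnegative, and $P(y,y')\geq\eps$ when $y'=y$ or $y'=y\pm e_i$. It is
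given by a computable local rule.

Let $f$ be a function with $f(y)=f(\bar y)$. If the automaton, started from
$(x,\sigma)$, accepts at a center $x^*$ after $l$ moves, put
\[
a_f(x,\sigma)=\eps(2\eps)^l\,\kappa_{x^*}(f).
\]
Otherwise put $a_f(x,\sigma)=0$. Define
$\chi_f(z^\pm(x,\sigma))=\pm a_f(x,\sigma)$, and $\chi_f=0$ at the sites that
are not twins.

\begin{lmm}\label{l_id}
We have
\begin{equation}\label{ident}
P(f+\chi_f)-(f+\chi_f)=P_0f-f+\Delta_f,
\end{equation}
where $\Delta_f(x)=2\eps\,a_f(x,1)$ if $x$ is a center, and $\Delta_f=0$
elsewhere. If $\TM$ does not halt, then $\Delta_f\equiv0$.
\end{lmm}

\noindent{\it Proof: }
Twins have equal columns in $P_0$, so $P_0\chi_f=0$. It remains to check that
$\eps J(f+\chi_f)=\chi_f+\Delta_f$. Recall that $f$ takes equal values at two
twins. At a center the left side is therefore $2\eps a_f(x,1)$. At
$z^\pm(x,\sigma)$ it is $\pm2\eps a_f(x',\sigma')$, $\pm\eps\kappa_x(f)$ or
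$0$, according as the automaton moves, accepts or rejects. In each case this
equals $\pm a_f(x,\sigma)$. The last assertion follows from Lemma \ref{l_aut}.
\qed

So the particle may enter or leave the circuit anywhere, but only a complete
accepting run from the initial state has an effect in (\ref{ident}).

\subsection{Proof of Theorem \ref{t_bdd}}\label{s_bdd}

Take $\kappa_x=\delta_{x+e_1}-\delta_x$. Then $P$ is stochastic, and $(X_n)$ is
the walk with kernel $P$. Note that $\chi_f$ is bounded whenever $f$ is
Lipschitz.

\medskip\noindent{\bf Proof of (i).}
For $f(y)=\bar y\cdot\ell$ we have $P_0f=f$, by Lemma \ref{l_P0}(c). By Lemma
\ref{l_id}, $X_n\cdot\ell$ stays within a bounded distance of a martingale with
bounded increments. Hence $X_n/n\to0$. Such a martingale cannot tend to
$+\infty$ with positive probability, so the walk is not transient in the
direction $\ell$. Applying this to countably many $\ell$ is not needed, since
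the statement concerns each fixed direction.

Now let $d=2$. Following Lamperti \cite{Lam}, take
$f(y)=\ln\ln(3+\|\bar y\|_2^2)$. At Euclidean distance $r$ from the origin, the
Laplacian of $\ln\ln(3+\|\cdot\|_2^2)$ is asymptotic to $-1/(r\ln r)^2$, and its
third derivatives are $O(r^{-3})$. By Taylor's formula and Lemma
\ref{l_P0}(c),
\begin{equation}\label{lyap}
P_0f\leq f\quad\text{outside a finite set.}
\end{equation}
By Lemma \ref{l_id}, the function $f+\chi_f$ is $P$-superharmonic outside a
finite set, and it tends to infinity. The chain is irreducible, so it is
recurrent.

\medskip\noindent{\bf Proof of (ii).}
Take $f(y)=\bar y\cdot e_1$. Then $\kappa_x(f)=1$, so $\Delta:=\Delta_f$ is
nonnegative and bounded. By Lemma \ref{l_id},
\begin{equation}\label{decomp}
X_n\cdot e_1=N_n+\sum_{t<n}\Delta(X_t)+O(1),
\end{equation}
where $(N_n)$ is a martingale with bounded increments. Since $\TM$ halts, there
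is a finite pattern of labels whose presence around $y$ ensures that
$\Delta(y)\geq c$. Call such a site \emph{active}.

By independence of the labels and the Borel--Cantelli lemma, a.s.\ for all
large $n$, every site that the walk can reach by time $n$ is within distance
$C(\ln n)^{1/d}$ of an active site. So in each time interval of length
$C(\ln n)^{1/d}$ before time $n$, the walk hits an active site with conditional
probability at least $\exp(-C(\ln n)^{1/d})$. This is $n^{-o(1)}$, because
$d\geq2$. A binomial tail bound and the Borel--Cantelli lemma give
$\sum_{t<n}\Delta(X_t)\geq n^{1-o(1)}$ a.s. By Azuma's inequality,
$N_n=O(\sqrt{n\ln n})$ a.s. Now (\ref{decomp}) gives the first assertion.

For the second we use a comparison in the style of Kalikow \cite{Kal}. For
$s\in[1/2,1)$ let $G_s(y)=\sum_ts^tP^t(0,y)$. Write $E_z$ for the quenched
expectation for the walk started at $z$. With $H$ denoting hitting times and
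$H^+$ return times,
\[
G_s(y)=\frac{E_0[s^{H_y}]}{1-E_y[s^{H_y^+}]}.
\]
Changing the labels in the window of the pattern around $y$ alters the rows of
$P$ only in a box $\Lambda\ni y$ of fixed size. By ellipticity the numerator is
comparable to $E_0[s^{H_\Lambda}]$. The denominator is the probability that the
walk, killed with probability $1-s$ at each step, dies before returning to $y$.
It is comparable to
\[
1-s+\max_z\big(1-E_z[s^{H_\Lambda}]\big),
\]
where $z$ runs over the sites outside $\Lambda$ that are within jump range of
$\Lambda$. For the lower bound, lead the walk from $y$ to $z$ along a
nearest-neighbor path. For the upper bound, note that the expected number of
visits to $\Lambda$ before the return to $y$ is bounded.

Neither comparison quantity depends on the rows in $\Lambda$. So the labels in
the window affect $G_s(y)$ by at most a constant factor, uniformly in $s$ and
$y$. Conditioning on the other labels gives
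$\IE[G_s(y)\Delta(y)]\geq c\,\IE G_s(y)$. Summing over $y$, we obtain
\[
\sum_ts^t\,\EA\Delta(X_t)\geq\frac{c}{1-s}.
\]
Take $1-s=R/n$. The terms with $t\geq n$ contribute at most $Ce^{-R}/(1-s)$.
For a large fixed $R$ it follows that $\sum_{t<n}\EA\Delta(X_t)\geq c'n$. With
(\ref{decomp}), this finishes the proof.
\qed

\subsection{Proof of Theorem \ref{t_brw} for $d=2$}\label{s_brw2}

Take $\kappa_x=\delta_x$, and set
\[
M_0=P,\qquad M(y,y')=P(y,y')\,(2/\eps)^{(y'-y)\cdot e_1}.
\]
Since $M(y,y+e_1)\geq2$, the row sums of $M$ exceed $1$.

Suppose that $\TM$ does not halt. By Lemma \ref{l_id} with $f\equiv1$, the
function $h=1+\chi_f$ satisfies $Ph=h$, and $h\geq3/4$. Therefore
$P^n(0,0)\leq1$, and the process is transient by Lemma \ref{l_seed}(b).

Suppose that $\TM$ halts. Choose a labelling with finitely many nonempty labels
in which the run from some $(x,1)$ accepts, at a center $x^*$. Let $\Lambda$ be
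a box containing all centers and twins. Let $f(y)$ be the expected number of
visits to $x$ by the $P_0$-chain started at $y$ and killed outside $\Lambda$.
Twins have equal rows, so $f(y)=f(\bar y)$. Also $P_0f-f\geq0$ except at $x$,
where $P_0f-f=-1$. Moreover $\Delta_f\geq0$, and $\Delta_f(x)=cf(x^*)$ with
$c>0$ independent of $\Lambda$.

The bound (\ref{lyap}) holds for every labelling, so the $P_0$-chain is
recurrent. Hence $f(x^*)\to\infty$ as $\Lambda\uparrow\Z^2$. For large
$\Lambda$, Lemma \ref{l_id} shows that $h=f+\chi_f$ satisfies $Ph\geq h$
everywhere. The positive part $h^+$ is nonzero, is supported in $\Lambda$, and
satisfies $Ph^+\geq h^+$. So the restriction of $P$ to $\Lambda$ has spectral
radius at least $1$. By irreducibility and the Perron--Frobenius theorem, the
restriction to a strictly larger box has spectral radius larger than $1$. The
process is recurrent by Lemma \ref{l_seed}(a).
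\qed

\end{document}
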